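\documentclass[a4paper, 11pt, reqno]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\newcommand{\Qbar}{\bar{\mathbb{Q}}}
\newcommand{\hh}{\widehat{h}}

\begin{document}
\title{Lehmer's problem and the relative Bogomolov conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a non-degenerate section of an abelian scheme over a base of dimension $n$, defined over the algebraic numbers and contained in no proper subgroup. Suppose that its values of arbitrarily small N\'eron-Tate height are Zariski dense. We show that the section then has a Zariski dense set of values that lie in fibers of bounded height, generate these fibers, and have N\'eron-Tate height $O(d^{-1/n}\log 2d)$, where $d$ is their degree. We deduce that the relative Bogomolov conjecture, in all dimensions, follows from Lehmer's conjecture for abelian varieties of bounded Faltings height, and even from a version of it in which the exponent is only asymptotically correct. The proof combines Zhang's inequality for the multiples of the section with Masser's estimates for exceptional specializations.
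\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $S$ be a smooth irreducible quasi-projective variety of dimension $n$, let $\mathcal{A} \to S$ be an abelian scheme of relative dimension $g \geq 1$, and let $P: S \to \mathcal{A}$ be a section. Everything is defined over the field $\Qbar \subset \mathbb{C}$ of algebraic numbers, and $s \in S$ always means $s \in S(\Qbar)$. We fix a symmetric relatively ample line bundle $\mathcal{L}$ on $\mathcal{A}$ and write $\hh$ for the N\'eron-Tate height that it induces on each fiber $\mathcal{A}_s$. An immersion of $S$ into a projective space gives a Weil height $h$ on $S$. We choose a number field $k$ over which all these data are defined and set $d(s) = [k(s):k]$.

A point of an abelian variety is called \emph{generating} if it lies in no proper algebraic subgroup, even over an algebraic closure of the ground field. The section $P$ is called generating if its value at the generic point of $S$ is. It is called \emph{small} if the set
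\[ \{ s \in S ;\ \hh(P(s)) \leq \epsilon \} \]
is Zariski dense in $S$ for every $\epsilon > 0$.

Over a curve, our main result takes the following form.

\begin{thm}\label{thm:curve}
Suppose that $S$ is a curve and that $P$ is generating. Then exactly one of the following two statements holds:
\begin{enumerate}[label=(\roman*)]
\item There is $\epsilon > 0$ such that only finitely many $s \in S$ satisfy $\hh(P(s)) \leq \epsilon$.
\item There are $c > 0$ and infinitely many $s \in S$ such that $P(s)$ is generating, $h(s) \leq c$, and
\[ \hh(P(s)) \leq c\,\frac{\log (2d(s))}{d(s)}. \]
\end{enumerate}
\end{thm}

The failure of (i) only provides values whose heights tend to zero. A priori they could do so arbitrarily slowly in terms of their degrees, or they could all lie in proper subgroups. The theorem replaces them by generating values whose heights decay at a rate that does not depend on $g$. The second alternative does occur for $g = 1$, for instance for every non-torsion section of a non-isotrivial elliptic scheme. For $g \geq 2$, it is incompatible with each of two well-known expectations, which we now recall.

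The first is the following conjecture. For simple abelian schemes over curves, it goes back to Zhang \cite{Zh98}. In general, it is due to Dimitrov, Gao, and Habegger (\cite{DGH22}, Conjecture 1.2).

\begin{conj}[Relative Bogomolov]\label{conj:bogomolov}
If $P$ is generating and small, then $n \geq g$.
\end{conj}

The conjecture is stated in \cite{DGH22} for a subvariety $X$ of $\mathcal{A}$. One recovers that statement by pulling $\mathcal{A}$ back to the smooth locus of $X$ and taking the tautological section. For constant abelian schemes, it is a consequence of the theorem of Ullmo and Zhang \cite{Ul98, Zh98b}. For products of elliptic schemes, it was proven by DeMarco and Mavraki \cite{DM20} over curves and by K\"uhne \cite{Ku23} in general. The weaker statement about torsion values, which was first studied by Masser and Zannier \cite{MZ10}, is a theorem of Gao and Habegger \cite{GH}. To our knowledge, Conjecture \ref{conj:bogomolov} is open in general, already for $n = 1$.

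The second expectation is Lehmer's. Let $\lambda_g$ be the infimum of the real numbers $\lambda$ with the following property: for every $c > 0$ there is $c' > 0$ such that
\[ \hh(x) \geq c'[K:\mathbb{Q}]^{-\lambda} \]
whenever $K$ is a number field, $A$ is a principally polarized abelian variety of dimension $g$ over $K$ with stable Faltings height $h_F(A) \leq c$, and $x \in A(K)$ is generating. Here $\hh$ is the N\'eron-Tate height of the polarization. The number $\lambda_g$ is finite by Theorem \ref{thm:smallpoints} below, and the division points of a fixed generating point show that $\lambda_g \geq 1/g$.

\begin{conj}[Lehmer in bounded Faltings height]\label{conj:lehmer}
We have $\lambda_g = 1/g$ for all $g \geq 1$.
\end{conj}

For a fixed abelian variety, the exponent $1/g$ was conjectured by David and Hindry \cite{DH00}, who obtained it up to a logarithmic factor in the CM case. See also the recent work of Mello \cite{Me26} on elliptic curves with a supersingular prime. Conjecture \ref{conj:lehmer} is weaker than the conjecture of David and Hindry in that it allows an arbitrarily small loss in the exponent. It is stronger in that $A$ may vary.

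Recall from \cite{DGH21} that $P$ is called \emph{non-degenerate} if its Betti map has real rank $2n$ at some point of $S(\mathbb{C})$. The general form of Theorem \ref{thm:curve} is as follows.

\begin{thm}\label{thm:main}
Suppose that $P$ is generating, small, and non-degenerate. Then $n \geq 1$, and there is $c > 0$ such that the set of $s \in S$ for which $P(s)$ is generating, $h(s) \leq c$, and
\[ \hh(P(s)) \leq c\,\frac{\log (2d(s))}{d(s)^{1/n}} \]
is Zariski dense in $S$.
\end{thm}

If $n = g$, then every non-degenerate section is small, because its torsion values are Zariski dense. So the theorem applies to all generating non-degenerate sections with $n = g$, and for these the exponent $1/n$ is best possible if Conjecture \ref{conj:lehmer} holds. For $n < g$, we obtain a link between the two conjectures, in which non-degeneracy is no longer assumed.

\begin{thm}\label{thm:implication}
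Suppose that there is a generating small section with $n < g$. Then $n \geq 1$,
\[ \liminf_{G \to \infty} G\lambda_G \geq \frac{g}{n} > 1, \]
and $\lambda_{g'} \geq 1/(g'-1)$ for some $g'$ with $2 \leq g' \leq g$. In particular, Conjecture \ref{conj:bogomolov} holds in all dimensions under either of the following two consequences of Conjecture \ref{conj:lehmer}:
\begin{enumerate}[label=(\roman*)]
\item We have $\lambda_g < 1/(g-1)$ for all $g \geq 2$.
\item We have $\lambda_g = (1+o(1))/g$ along some sequence of dimensions $g$ that tends to infinity.
\end{enumerate}
\end{thm}

We stress that we do not prove Conjecture \ref{conj:bogomolov}. Theorems \ref{thm:curve} and \ref{thm:main} are unconditional, but the hypotheses (i) and (ii) of Theorem \ref{thm:implication} are open and go well beyond the known lower bounds for the height.

The idea of deducing a statement of Bogomolov type from one of Lehmer type, by cutting a subvariety down to points of controlled degree and height, is due to Amoroso and David \cite{AD01} for tori. It was carried out by Ratazzi \cite{Ra04} for a fixed abelian variety. In a family, two further difficulties appear. First, the N\'eron-Tate height is not attached to an ample line bundle on a compactification of $\mathcal{A}$, and comparing it with a Weil height costs an error of the size of $1 + h(s)$, which is much larger than the heights we want to produce. We therefore cut the graph of a large multiple $NP$ instead of that of $P$. Multiples serve a similar purpose in the proof of the height inequality in \cite{DGH21}. Second, the fibers can have more algebraic subgroups than the generic fiber, and the points that we construct have to avoid all of them. Work of Masser \cite{Ma88, Ma89, Ma96} confines the bad points to a hypersurface of degree polynomial in $N$. Avoiding this hypersurface costs only the logarithm in Theorem \ref{thm:main}.

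The article is organized as follows. Section \ref{sec:preliminaries} contains our conventions and the results that we quote. In Section \ref{sec:reduction}, we reduce to non-degenerate sections and study products. In Section \ref{sec:exceptional}, we bound the degree of a hypersurface through the points where $P$ fails to be generating. Section \ref{sec:heights} contains the height bounds and the proof of Theorem \ref{thm:main}. Theorems \ref{thm:curve} and \ref{thm:implication} are deduced in Section \ref{sec:proofs}.

\section{Preliminaries and notation}\label{sec:preliminaries}
On projective and affine spaces, $h$ denotes the absolute logarithmic Weil height, defined with the maximum norm at all places. The height of a non-zero polynomial is the height of the projective point formed by its coefficients. We call $(n,g)$ the \emph{type} of the section $P$.

Let $Y \subset \mathbb{P}^R$ be an irreducible subvariety of dimension $m$. Its Chow form $f_Y(u_0,\dots,u_m)$ is a polynomial in $m+1$ groups of $R+1$ variables that is homogeneous of degree $\deg Y$ in each group. It vanishes precisely when the hyperplanes with coefficient vectors $u_0,\dots,u_m$ have a common point on $Y$. The essential minimum $\mu(Y)$ is the infimum of the real numbers $\theta$ such that the points of height at most $\theta$ are Zariski dense in $Y$. The following is Zhang's inequality (\cite{Zh95}, Theorem 5.2), combined with the comparison between the height of a subvariety and that of its Chow form (\cite{BGS94}, Section 4.3).

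\begin{thm}[Zhang]\label{thm:zhang}
There is a constant $c(R)$, depending only on $R$, such that
\[ h(f_Y) \leq \big((m+1)\mu(Y) + c(R)\big)\deg Y. \]
\end{thm}

On a simply connected open subset of $S(\mathbb{C})$, the coordinates of a logarithm of $P$ in a basis of the period lattice define a real analytic map to $\mathbb{R}^{2g}$. This is the Betti map of $P$. We need two theorems about it.

\begin{thm}[Dimitrov-Gao-Habegger; \cite{DGH21}, Theorems 1.6 and B.1]\label{thm:heightinequality}
If $P$ is non-degenerate, then there is $c > 0$ such that $h(s) \leq c(1+\hh(P(s)))$ for all $s$ in a dense open subset of $S$.
\end{thm}

\begin{thm}[Gao; \cite{Ga20}, Theorem 1.1]\label{thm:gao}
Suppose that $P$ is generating and degenerate. After replacing $S$ by a finite \'etale cover, there is an abelian subscheme $\mathcal{B} \subset \mathcal{A}$ of some relative dimension $b \geq 0$ with the following property: the morphism from $S$ to a universal abelian variety that classifies $\mathcal{A}/\mathcal{B}$, with a polarization, a level structure, and the image of $P$, has an image of dimension less than $n-b$.
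\end{thm}

We also need two estimates that come from transcendence theory. Endomorphisms are always taken over an algebraic closure of the ground field.

\begin{thm}[Masser \cite{Ma96}]\label{thm:masser}
Suppose that $S$ is a subvariety of an affine space. There is $c > 0$ with the following property. For every $D \geq 2$, some polynomial of degree at most $D^c$ does not vanish identically on $S$, but vanishes at every $s \in S$ such that $d(s) \leq D$, $h(s) \leq D$, and $\End(\mathcal{A}_s)$ is larger than the endomorphism ring of the generic fiber.
\end{thm}

\begin{thm}[see \cite{GR25}, and also \cite{BG19, Re18}]\label{thm:smallpoints}
Let $A$ be an abelian variety with a symmetric ample line bundle $L$, both defined over a number field $K$, and set $H = 2[K:\mathbb{Q}]\max\{1,h_F(A)\}$. There is $c > 0$, depending only on $\dim A$ and on the degree of $L$, such that at most $H^c$ points of $A(K)$ have N\'eron-Tate height at most $H^{-c}$.
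\end{thm}

We will use the standard bound
\begin{equation}\label{eq:faltings}
h_F(\mathcal{A}_s) \leq c(1+h(s)),
\end{equation}
which holds on a dense open subset of $S$ by the comparison of the Faltings height with a Weil height on the moduli space \cite{Fa83}. We also note that
\begin{equation}\label{eq:monotone}
\frac{\log (2d')}{d'^{1/n}} \leq (1+2n)\frac{\log (2d)}{d^{1/n}} \qquad (d' \geq d \geq 1,\ n \geq 1),
\end{equation}
since $\log(d'/d) \leq n(d'/d)^{1/n}$ and $\log(2d) \geq 1/2$.

Suppose that $\phi: \mathcal{A} \to \mathcal{A}'$ is a homomorphism of abelian schemes over $S$, and let $\hh'$ be the N\'eron-Tate height of a symmetric relatively ample line bundle $\mathcal{L}'$ on $\mathcal{A}'$. For a large integer $c$, the line bundle $\mathcal{L}^{\otimes c} \otimes \phi^{\ast}\mathcal{L}'^{\otimes -1}$ is relatively ample, and so
\begin{equation}\label{eq:comparison}
\hh' \circ \phi \leq c\,\hh.
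\end{equation}
It follows that the properties of being generating, small, and non-degenerate are unaffected by the following operations: changing $\mathcal{L}$ or the immersion of $S$, enlarging $k$, replacing $S$ by a dense open subset or by an irreducible finite \'etale cover, and replacing $P$ by its image under an isogeny. By \eqref{eq:monotone}, \eqref{eq:comparison}, and the functoriality of heights, it is enough to prove Theorem \ref{thm:main} after applying any of these operations. We will do so freely.

\section{Reduction to the non-degenerate case}\label{sec:reduction}
In this section, we show that a counterexample to Conjecture \ref{conj:bogomolov} gives rise to non-degenerate counterexamples in all large dimensions. Gao's criterion is used for similar reductions in \cite{Ku23} and \cite{GH}.

\begin{lem}\label{lem:descent}
Let $P$ be a generating small section of type $(n,g)$. Then $n \geq 1$. If $n \leq g$ and $P$ is degenerate, then there are an integer $b \geq 0$ and a generating small section of type $(n',g-b)$ with $1 \leq n' < n-b$.
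\end{lem}

\begin{proof}
If $n = 0$, then a small section is a point of height $0$ and thus a torsion point. It is not generating, as $g \geq 1$.

Suppose that $n \leq g$ and that $P$ is degenerate, and let $\mathcal{B}$ and $b$ be as in Theorem \ref{thm:gao}. We have $b < n \leq g$. Let $S'$ be a smooth dense open subset of the closure of the image of the classifying morphism, so that $n' = \dim S' < n-b$. The universal abelian variety pulls back to an abelian scheme $\mathcal{A}'$ over $S'$ of relative dimension $g-b$ with a tautological section $P'$. Over a dense open subset of $S$, the quotient $\mathcal{A}/\mathcal{B}$ and the image of $P$ are the pull-backs of $\mathcal{A}'$ and $P'$ under a dominant morphism. The image of $P$ in $\mathcal{A}/\mathcal{B}$ is generating, and it is small by \eqref{eq:comparison}. Hence $P'$ is generating and small, and $n' \geq 1$ by the first assertion.
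\end{proof}

\begin{prop}\label{prop:reduction}
Suppose that there is a generating small section of type $(n,g)$ with $n < g$. Then there is a generating, small, and non-degenerate section of some type $(n',g')$ with $n' \geq 1$, $g' \leq g$, and $g'/n' \geq g/n$.
\end{prop}

\begin{proof}
We use induction on $n$. If the given section is non-degenerate, there is nothing to prove. Otherwise, we pass to the section of type $(n',g-b)$ from Lemma \ref{lem:descent}. We have $n' < n$ and
\[ \frac{g-b}{n'} \geq \frac{g-b}{n-b} \geq \frac{g}{n} > 1, \]
so the induction hypothesis applies to it and gives the result.
\end{proof}

\begin{lem}\label{lem:product}
For $i = 1,2$, let $P_i$ be a generating, small, and non-degenerate section of an abelian scheme $\mathcal{A}_i \to S_i$. Then the section $(P_1,P_2)$ of $\mathcal{A}_1 \times \mathcal{A}_2 \to S_1 \times S_2$ has the same three properties.
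\end{lem}

\begin{proof}
A product of Zariski dense sets is Zariski dense, so $(P_1,P_2)$ is small. Its Betti map is the product of those of $P_1$ and $P_2$, so it is non-degenerate.

Let $F$ be an algebraic closure of the function field of $S_1 \times S_2$ and let $F_i \subset F$ be the algebraic closure of the function field of $S_i$. We have $F_1 \cap F_2 = \Qbar$. Let $A_i$ be the generic fiber of $\mathcal{A}_i$, viewed over $F_i$. If $(P_1,P_2)$ is not generating, then there are a simple abelian variety $B$ over $F$ and homomorphisms $\phi_i: A_i \to B$, not both zero, such that $\phi_1(P_1) = \phi_2(P_2)$. As $P_1$ and $P_2$ are generating, neither $\phi_i$ is zero, so both are surjective.

Algebraic subgroups of abelian varieties, polarizations, and homomorphisms do not change under an extension of algebraically closed fields. Hence $B$, together with any polarization, is defined both over $F_1$ and over $F_2$. Its point in the moduli space is then defined over $\Qbar$, and we can assume that $B$ is an abelian variety over $\Qbar$. Now $\phi_i$ is defined over $F_i$, so the point $x = \phi_1(P_1) = \phi_2(P_2)$ lies in $B(F_1) \cap B(F_2) = B(\Qbar)$. We spread out $\phi_1$ over a finite \'etale cover of a dense open subset of $S_1$. Since $P_1$ is small, \eqref{eq:comparison} shows that the N\'eron-Tate height of $x$ is arbitrarily small, so $x$ is a torsion point. Then a non-zero multiple of $\phi_1$ annihilates $P_1$, which is a contradiction.
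\end{proof}

\section{Exceptional specializations}\label{sec:exceptional}
In this section and the next one, $P$ is a generating, small, and non-degenerate section. We have $n \geq 1$ by Lemma \ref{lem:descent}. By the remarks at the end of Section \ref{sec:preliminaries}, we can assume the following.
\begin{enumerate}[label=(\alph*)]
\item The variety $S$ is closed in $\mathbb{A}^a \subset \mathbb{P}^a$, and $h$ is the height on $\mathbb{A}^a$.
\item The line bundle $\mathcal{L}$ is the fourth power of a symmetric relatively ample line bundle, and its direct image on $S$ is free. A basis of the direct image gives a closed embedding $\mathcal{A} \subset S \times \mathbb{P}^l$, in which the generic fiber $A$ is projectively normal.
\item All endomorphisms of $A$ are endomorphisms of $\mathcal{A}$. They are defined over $k$, as are the embeddings in (a) and (b).
\item The bounds in Theorem \ref{thm:heightinequality} and in \eqref{eq:faltings} hold on all of $S$.
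\end{enumerate}
We write $c_1, c_2, \dots$ for constants that are at least $1$ and depend only on these data and on $P$. In particular, we have
\begin{equation}\label{eq:heightinequality}
h(s) \leq c_1(1+\hh(P(s))) \qquad (s \in S).
\end{equation}
For $x \in \mathcal{A}_s$, let $h(x)$ denote its height in $\mathbb{P}^l$. By the theorem of Silverman and Tate (\cite{Si83}, Theorem A; see also \cite{DGH21}, Theorem A.1), we have
\begin{equation}\label{eq:silvermantate}
|\hh(x) - h(x)| \leq c_2(1+h(s)) \qquad (s \in S,\ x \in \mathcal{A}_s).
\end{equation}

Let $\alpha_1,\dots,\alpha_r$ be a basis of the $\mathbb{Z}$-module $\End(A)$ and set $P_i = \alpha_iP$. As $P$ is generating, no non-zero endomorphism annihilates it. So the sections $P_1,\dots,P_r$ are linearly independent over $\mathbb{Z}$.

For a section $Q$ that is defined over $k$, let $\delta(Q)$ be the least positive integer such that $Q$ is given at the generic point of $S$ by a tuple $(q_0:\dots:q_l)$ of polynomials in $k[T_1,\dots,T_a]$ of degree at most $\delta(Q)$. At every $s \in S$, the vector $(q_0(s),\dots,q_l(s))$ is then either zero or a vector of homogeneous coordinates of $Q(s)$.

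\begin{lem}\label{lem:degrees}
If $N$ is a power of $2$, then $\delta(NP) \leq c_3N^2$. If $M \geq 1$ and $m_1,\dots,m_r$ are integers of absolute value at most $M$, then
\[ \delta(m_1P_1+\dots+m_rP_r) \leq (2M)^{c_4}. \]
\end{lem}

\begin{proof}
Since $\mathcal{L}$ is symmetric and $A$ is projectively normal, multiplication by $2$ on $A$ is given by $l+1$ quartic forms that have no common zero on $A$. After clearing denominators, their coefficients are polynomials in $T_1,\dots,T_a$. Hence $\delta(2Q) \leq 4\delta(Q) + c$ with a constant $c$ that is independent of $Q$. It follows by induction that $\delta(NP) + c \leq N^2(\delta(P)+c)$.

The addition $A \times A \to A$ is given by finitely many tuples of bihomogeneous forms, at least one of which represents it at any given point. Hence
\[ \delta(Q+Q') \leq c'\max\{\delta(Q),\delta(Q')\} \]
with a constant $c'$ that is independent of $Q$ and $Q'$. Using the binary expansions of the $|m_i|$, we obtain $m_1P_1+\dots+m_rP_r$ from $0, \pm P_1,\dots,\pm P_r$ by $O(\log(2M))$ additions. This proves the second assertion.
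\end{proof}

The next lemma is a form of Masser's bound for linear relations \cite{Ma88}. We need it with a polynomial dependence on the degree of the point.

\begin{lem}\label{lem:relation}
Let $D \geq 2$ and let $s \in S$ satisfy $d(s) \leq D$ and $h(s) \leq D$. If $P_1(s),\dots,P_r(s)$ are linearly dependent over $\mathbb{Z}$, then there are integers $m_1,\dots,m_r$, not all zero and of absolute value at most $D^{c_5}$, such that
\[ m_1P_1(s)+\dots+m_rP_r(s) = 0. \]
\end{lem}

\begin{proof}
Set $\lVert x \rVert = \hh(x)^{1/2}$. This induces a Euclidean norm on the space $\mathcal{A}_s(k(s)) \otimes \mathbb{R}$. As $P_i$ is a morphism on $S$, we have $h(P_i(s)) = O(1+h(s))$. By \eqref{eq:silvermantate}, \eqref{eq:faltings}, and Theorem \ref{thm:smallpoints}, there is thus a constant $c$, independent of $s$ and $D$, such that $\lVert P_i(s) \rVert \leq D^c$ for all $i$ and such that at most $D^c$ points $x \in \mathcal{A}_s(k(s))$ satisfy $\lVert x \rVert \leq D^{-c}$.

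Let $M$ be the least integer with $M \geq (4r)^rD^{2rc}$ and consider the points $\sum_i m_iP_i(s)$ with $0 \leq m_i \leq M$. By hypothesis, their images in $\mathcal{A}_s(k(s)) \otimes \mathbb{R}$ lie in a ball of radius $rMD^c$ inside a subspace of dimension at most $r-1$. This ball can be covered by at most $(1+4rMD^{2c})^{r-1}$ balls of radius $D^{-c}/2$. Each of these contains the images of at most $D^c$ points of $\mathcal{A}_s(k(s))$, as one sees by taking differences. So the number of distinct points under consideration is at most
\[ (1+4rMD^{2c})^{r-1}D^c \leq (M+1)^{r-1}(4r)^{r-1}D^{(2r-1)c} < (M+1)^r. \]
Two different tuples $(m_1,\dots,m_r)$ therefore give the same point, and their difference is the required relation.
\end{proof}

\begin{prop}\label{prop:exceptional}
For every $D \geq 2$, there is a polynomial $F_D \in \Qbar[T_1,\dots,T_a]$ of degree at most $D^{c_6}$ that does not vanish identically on $S$ and has the following property: if $s \in S$ satisfies $d(s) \leq D$, $h(s) \leq D$, and $F_D(s) \neq 0$, then $P(s)$ is generating.
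\end{prop}

\begin{proof}
Represent the zero section by a fixed tuple $(e_0:\dots:e_l)$ of polynomials. Let $m \in \mathbb{Z}^r \backslash \{0\}$ have entries of absolute value at most $D^{c_5}$ and represent $Q_m = \sum_i m_iP_i$ by a tuple $(q_0:\dots:q_l)$ of polynomials of degree at most $\delta(Q_m)$. Since $Q_m \neq 0$, one of the polynomials $q_ie_j - q_je_i$ does not vanish identically on $S$. We call it $F_m$. It vanishes at every $s \in S$ with $Q_m(s) = 0$.

Let $F_D$ be the product of all the $F_m$ and of the polynomial from Theorem \ref{thm:masser}. It does not vanish identically on $S$, because $S$ is irreducible. There are at most $(2D^{c_5}+1)^r$ factors, so Lemma \ref{lem:degrees} gives the bound for its degree.

Suppose that $d(s) \leq D$, $h(s) \leq D$, and $F_D(s) \neq 0$, but that $P(s)$ is not generating. By the Poincar\'e reducibility theorem, $P(s)$ is annihilated by a non-zero endomorphism of $\mathcal{A}_s$. By Theorem \ref{thm:masser}, this endomorphism is a $\mathbb{Z}$-linear combination of the specializations of $\alpha_1,\dots,\alpha_r$. So $P_1(s),\dots,P_r(s)$ are linearly dependent. Lemma \ref{lem:relation} shows that one of the $F_m$ vanishes at $s$, a contradiction.
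\end{proof}

\section{Height bounds}\label{sec:heights}
We first show that a point of small degree and height on a projective variety can be found outside a given hypersurface, at a cost that is only logarithmic in the degree of the hypersurface. The height of the hypersurface plays no role.

\begin{lem}\label{lem:section}
Let $Y \subset \mathbb{P}^R$ be a geometrically irreducible subvariety, defined over $k$, of dimension $n \geq 1$ and degree $\Delta$. Let $G$ be a form of degree $e \geq 1$ with algebraic coefficients that does not vanish identically on $Y$. Then there is $y \in Y(\Qbar)$ such that $G(y) \neq 0$, $[k(y):k] \leq \Delta$, and
\[ h(y) \leq (n+1)\mu(Y) + n\log(\Delta e) + c'(R), \]
where $c'(R)$ depends only on $R$.
\end{lem}

\begin{proof}
The zero locus $Z$ of $G$ on $Y$ has pure dimension $n-1$ and degree at most $\Delta e$. The product of the Chow forms of its irreducible components is a non-zero polynomial in $n$ groups of variables, and it has degree at most $\Delta e$ in each variable. So it does not vanish at some tuple $(u_1,\dots,u_n)$ of vectors with entries in $\{0,1,\dots,\Delta e\}$. The intersection $\Lambda$ of the corresponding hyperplanes is disjoint from $Z$. The projective set $Y \cap \Lambda$ is then disjoint from a hypersurface and hence finite.

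We take $f_Y$ with coefficients in $k$ and set $\varphi(u_0) = f_Y(u_0,u_1,\dots,u_n)$. This form vanishes precisely when the hyperplane $u_0$ contains a point of $Y \cap \Lambda$. It is therefore non-zero of degree $\Delta$, and it is a product of linear forms whose coefficient vectors represent points $y_1,\dots,y_\Delta$ of $Y \cap \Lambda$. As $\varphi$ has coefficients in $k$, each $y_i$ has degree at most $\Delta$ over $k$. None of them is a zero of $G$.

The triangle inequality gives
\[ h(\varphi) \leq h(f_Y) + n\Delta\log((R+1)\Delta e), \]
and Gelfond's inequality (\cite{BG06}, Theorem 1.6.13) gives
\[ h(y_1) + \dots + h(y_\Delta) \leq h(\varphi) + (R+1)\Delta\log 2. \]
The lemma follows from Theorem \ref{thm:zhang} by taking for $y$ one of the $y_i$ of least height.
\end{proof}

We keep the assumptions of Section \ref{sec:exceptional}. Let $N \geq 2$ be a power of $2$. The graph of $NP$ is a closed subvariety of $\mathbb{A}^a \times \mathbb{P}^l$. Let $Y_N$ be its closure in $\mathbb{P}^a \times \mathbb{P}^l$, which we embed into $\mathbb{P}^R$ by the Segre embedding, with $R = (a+1)(l+1)-1$. Then $Y_N$ is geometrically irreducible of dimension $n$ and defined over $k$. The height of its point $(s,NP(s))$ is $h(s) + h(NP(s))$.

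The following lemma is the step in which we use that $P$ is small. If $P$ were not small, the essential minimum of $Y_N$ would grow like $N^2$.

\begin{lem}\label{lem:graph}
We have $\deg Y_N \leq c_7N^{2n}$ and $\mu(Y_N) \leq c_8$.
\end{lem}

\begin{proof}
On a dense open subset $U$ of $S$, the injective morphism $S \to Y_N \subset \mathbb{P}^R$ is given by polynomials of degree at most $1+\delta(NP)$ without a common zero. A general linear subspace of codimension $n$ meets $Y_N$ in $\deg Y_N$ distinct points, all of which lie in the image of $U$. Their pre-images are isolated points of the zero locus on $S$ of $n$ polynomials of degree at most $1+\delta(NP)$. By B\'ezout's theorem, we obtain $\deg Y_N \leq (\deg S)(1+\delta(NP))^n$, and the first bound follows from Lemma \ref{lem:degrees}.

Since $P$ is small, the points $s$ with $\hh(P(s)) \leq N^{-2}$ are Zariski dense in $S$. They satisfy $h(s) \leq 2c_1$ by \eqref{eq:heightinequality}. By \eqref{eq:silvermantate}, they also satisfy
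\[ h(NP(s)) \leq N^2\hh(P(s)) + c_2(1+h(s)) \leq 1 + c_2(1+2c_1). \]
This proves the second bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $F \in \Qbar[T_1,\dots,T_a]$ be any polynomial that does not vanish identically on $S$. We have to find a point $s$ as in the theorem with $F(s) \neq 0$, with a constant $c$ that is independent of $F$.

Let $N \geq \max\{2,\deg F\}$ be a power of $2$ and set $D = c_7N^{2n}$. Let $F_D$ be as in Proposition \ref{prop:exceptional} and let $\tilde{F}(T_0,\dots,T_a)$ be the homogenization of $FF_D$. Set $e = 1+\deg \tilde{F}$, so that
\[ e \leq 1 + N + D^{c_6} \leq N^{c_9}. \]
Choose a homogeneous coordinate $X_j$ on $\mathbb{P}^l$ that does not vanish identically on $Y_N$. The form $T_0\tilde{F}X_j^e$ has bidegree $(e,e)$. So it is the restriction to $\mathbb{P}^a \times \mathbb{P}^l$ of a form $G$ of degree $e$ on $\mathbb{P}^R$, and $G$ does not vanish identically on $Y_N$.

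Lemmas \ref{lem:section} and \ref{lem:graph} provide a point $y \in Y_N$ with $G(y) \neq 0$, $[k(y):k] \leq D$, and $h(y) \leq c_{10}\log N$. Since $T_0$ does not vanish at $y$, this point lies on the graph of $NP$. Thus $y = (s,NP(s))$ for some $s \in S$ with
\[ F(s)F_D(s) \neq 0, \qquad d(s) \leq D, \qquad h(s) + h(NP(s)) \leq c_{10}\log N. \]
By \eqref{eq:silvermantate}, we get
\begin{equation}\label{eq:rate}
\hh(P(s)) = \frac{\hh(NP(s))}{N^2} \leq \frac{h(NP(s)) + c_2(1+h(s))}{N^2} \leq c_{11}\frac{\log N}{N^2}.
\end{equation}
It now follows from \eqref{eq:heightinequality} that $h(s) \leq c_{12}$. We take $N$ so large that $D \geq c_{12}$. Then $P(s)$ is generating by Proposition \ref{prop:exceptional}. Finally, \eqref{eq:rate}, the definition of $D$, and \eqref{eq:monotone} give
\[ \hh(P(s)) \leq c_{13}\frac{\log(2D)}{D^{1/n}} \leq c_{14}\frac{\log(2d(s))}{d(s)^{1/n}}. \]
The constants $c_{12}$ and $c_{14}$ depend neither on $F$ nor on $N$, and the theorem follows.
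\end{proof}

\section{Proofs of Theorems \ref{thm:curve} and \ref{thm:implication}}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:curve}]
If (ii) holds, then $d(s)$ tends to infinity along the given points by Northcott's theorem. So $\hh(P(s))$ tends to $0$ and (i) fails.

Conversely, if (i) fails, then $P$ is small. As $n = 1 \leq g$, Lemma \ref{lem:descent} shows that $P$ is non-degenerate, for otherwise we would have $1 \leq n' < 1-b$. Now (ii) follows from Theorem \ref{thm:main}.
\end{proof}

\begin{lem}\label{lem:exponent}
If there is a generating, small, and non-degenerate section of type $(n,g)$, then $\lambda_g \geq 1/n$.
\end{lem}

\begin{proof}
After shrinking $S$, passing to a finite \'etale cover, and applying an isogeny, we can assume that $\mathcal{L}$ induces twice a principal polarization of $\mathcal{A}$, defined over $k$, and that \eqref{eq:faltings} holds on $S$. Theorem \ref{thm:main} yields infinitely many $s \in S$ of bounded height. Their degrees are unbounded by Northcott's theorem, while the Faltings heights of the fibers $\mathcal{A}_s$ are bounded by \eqref{eq:faltings}. The principally polarized abelian variety $\mathcal{A}_s$ and its generating point $P(s)$ are defined over the field $k(s)$, which has degree $[k:\mathbb{Q}]d(s)$. Since $\hh(P(s)) \leq c\,d(s)^{-1/n}\log(2d(s))$, no $\lambda < 1/n$ has the property in the definition of $\lambda_g$.
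\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:implication}]
We have $n \geq 1$ by Lemma \ref{lem:descent}. Proposition \ref{prop:reduction} gives a generating, small, and non-degenerate section $P'$ of type $(n',g')$ with $n' \geq 1$, $g' \leq g$, and $g'/n' \geq g/n > 1$. In particular, we have $1 \leq n' \leq g'-1$, and Lemma \ref{lem:exponent} shows that
\[ \lambda_{g'} \geq \frac{1}{n'} \geq \frac{1}{g'-1}. \]

Let $E$ be any elliptic curve over $\Qbar$. The diagonal section of the constant elliptic scheme $E \times E \to E$ is generating, small, and non-degenerate of type $(1,1)$. Given an integer $G \geq g'$, write $G = mg'+r$ with $0 \leq r < g'$. By Lemma \ref{lem:product}, the product of $m$ copies of $P'$ and $r$ copies of the diagonal section is generating, small, and non-degenerate of type $(mn'+r,G)$. Lemma \ref{lem:exponent} yields
\[ G\lambda_G \geq \frac{mg'+r}{mn'+r}. \]
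As $G$ tends to infinity, the right-hand side tends to $g'/n' \geq g/n$.

The two inequalities that we have proven contradict (i) and (ii) respectively. So either of these hypotheses excludes a generating small section with $n < g$.
\end{proof}

\end{document}
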